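\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Uniqueness for the vortex dipole inverse problem]
{An elementary proof of uniqueness\\ for the vortex dipole inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai, Shankar, Spirn and Uhlmann proved that a sufficiently flat background
potential is determined by the exit times and exit states of vortex dipoles.
We give a short proof in which Gronwall's inequality and integration by parts
replace Fourier integral operators. The momentum and the action of the dipole
separate the contributions of its two vortices, and an energy estimate of
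Mukhometov type is then applied to each vortex. The gradient of the potential
needs to be small only in $C^2$, instead of $C^7$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the recovery of the background of a Bose--Einstein
condensate from the motion of pairs of vortices. The underlying model is the
Gross--Pitaevskii equation
\[
 i\p_t\psi=\Delta\psi+\frac1{\delta^2}
 \Big(1+\frac{Q_\delta(x)}{|\log\delta|}-|\psi|^2\Big)\psi
\]
in the plane, where $\delta$ is the size of a vortex core and $Q_\delta\to Q$ as
$\delta\to0$. With this scaling, a vortex is influenced to the same order by the
other vortices and by the potential $Q$. Kurzke, Marzuola and Spirn \cite{KMS}
showed that the limiting motion is governed by a system of ordinary
differential equations. We work only with that system, in the normalization of
\cite{LSSU}.

\subsection{Setup of the dipole problem}
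Write $v^\perp=(v_2,-v_1)$ for $v\in\R^2$, and $\nabla^\perp Q=(\nabla Q)^\perp$.
A dipole consists of two vortices $a_+$ and $a_-$ of opposite degree, which move by
\[
 \frac{da_\pm}{ds}=\frac1\pi\frac{(a_+-a_-)^\perp}{|a_+-a_-|^2}
 \pm\nabla^\perp Q(a_\pm).
\]
In terms of the center $x=\frac12(a_++a_-)$ and the travel direction
$\xi=\frac12(a_+-a_-)^\perp$, the vortices are located at $x\pm\xi^\perp$, and the
equations of motion are
\begin{equation}\label{ham}
 \frac{dx}{ds}=\frac{\p\mathcal H}{\p\xi},\quad
 \frac{d\xi}{ds}=-\frac{\p\mathcal H}{\p x},\qquad
 \mathcal H=\frac1{2\pi}\log|\xi|+\frac12\big(Q(x+\xi^\perp)+Q(x-\xi^\perp)\big).
\end{equation}
We consider potentials that are constant outside a bounded set. Conservation of
$\mathcal H$ then keeps $|\xi|$ away from $0$ and $\infty$, so solutions exist for
all time. While both vortices are in the region where $Q$ is constant, they
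travel along parallel lines. We call this free motion.

\section{The inverse problem and the main result}\label{sec:main}

Let $B_R\subset\R^2$ be the open disc of radius $R$ about the origin. Dipoles are
launched at $s=0$ from the states
\begin{equation}\label{init}
 X^{(0)}=(z-R\xi_0,\ \xi_0),\qquad |\xi_0|=1,\quad z\cdot\xi_0=0.
\end{equation}
Given two potentials $Q^1$ and $Q^2$, let $X_j(s,X^{(0)})=(x_j(s),\xi_j(s))$ be the
solution of \eqref{ham} with $Q=Q^j$ and initial state $X^{(0)}$. Its exit time is
\[
 \tau^j=\tau^j(X^{(0)})=\sup\big\{s>0:\ x_j(s)+\xi_j^\perp(s)\in\overline{B_R}
 \ \text{ or }\ x_j(s)-\xi_j^\perp(s)\in\overline{B_R}\big\},
\]
with $\tau^j=0$ if the set is empty. For the potentials below it is finite, as we
check in the proof of Lemma~\ref{lem:flow}.

\begin{theorem}\label{thm}
For each $R>0$ there is $\e>0$ with the following property. Let
$Q^1,Q^2\in C^3(\R^2)$ be equal to the same constant $q$ outside $B_R$, and let
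\[
 \|\nabla Q^j\|_{C^2(\R^2)}\le\e,\qquad j=1,2.
\]
If $\tau^1=\tau^2$ and $X_1(\tau^1,X^{(0)})=X_2(\tau^2,X^{(0)})$ for all
$X^{(0)}$ as in \eqref{init}, then $Q^1\equiv Q^2$.
\end{theorem}

This contains the main theorem of Lai, Shankar, Spirn and Uhlmann
\cite[Theorem~2]{LSSU}. That theorem uses the same data, with $R=\rho/2\pi$. Its
potentials are of class $C^8$, equal a common constant outside a domain $\Omega$
with $\overline\Omega\subset B_R$, and have gradients that are small in $C^7$.
As in \cite[Section~5.1]{LSSU}, the regularity and the bound are understood on
the whole plane, where the flow is defined.

\subsection{Methodology and relationship to earlier work}
The data in Theorem~\ref{thm} are analogous to the lens data of a Riemannian
metric, and the proof in \cite{LSSU} adapts the work of Stefanov and Uhlmann
\cite{SU} on boundary rigidity near the Euclidean metric. It takes the Fourier
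transform of the Stefanov--Uhlmann identity and obtains a system of Fourier
integral operators with amplitudes of finite smoothness. One error term is not
small as it stands, and is treated by differentiating in the frequency
variable. The argument also requires a cutoff at low frequencies, a change of
variables in the phase, and an $L^2$ boundedness theorem for pseudodifferential
operators. We know of no other proof. Lai and Zhou \cite{LZ} later removed the
smallness assumption for real-analytic potentials, using different measurements
and the recovery of a boundary jet. Their result does not cover the potentials
considered here.

Our proof has two steps. The first produces an identity
\[
 \int W\begin{pmatrix}\nabla f(y_+)\\ \nabla f(y_-)\end{pmatrix}dt=0
\]
along each trajectory. Here $f$ is a multiple of $Q^1-Q^2$, the $y_\pm$ are the
two vortices, and $W$ is an invertible $4\times4$ matrix that is \emph{nearly
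constant in time}. Two rows of $W$ come from the fundamental theorem of calculus,
one from the momentum, and one from the action. The second step multiplies the
primitive of the integrand by $W^{-1}$. Each half of the resulting vector
satisfies an equation whose source involves only one vortex, and we remove that
source by differentiating in a direction that keeps this vortex fixed. An energy
estimate then shows that the vector vanishes.

Several ingredients are borrowed. The reduction of the nonlinear problem to a
weighted integral identity is the idea of \cite{SU}, applied to dipoles in
\cite{LSSU}. The first variation of the action is classical \cite{A}. The energy
estimate is a form of the one introduced by Mukhometov \cite{M} (see \cite{PSU}
for a survey), whose method was extended to slowly varying matrix weights by
Vertgeim \cite{V}. The results of \cite{M,V} concern a single family of curves,
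whereas our integrand is evaluated on two curves at once. What we add is the
construction of $W$ from the action and the use of a separate vector field for
each vortex. Everything we need is proved below.

We derive the integral identity in section~\ref{sec:id}. Section~\ref{sec:lin}
contains the energy estimate, motivated by the linearized problem.
Theorem~\ref{thm} is proved in section~\ref{sec:proof}.

\section{The key identity}\label{sec:id}

From now on the hypotheses of Theorem~\ref{thm} are in force. Constants $C$ depend
only on $R$, and $\e$ is taken sufficiently small in terms of $R$.

\subsection{The trajectories}
Put $P_j=\pi(Q^j-q)$, so that $P_j$ and $\nabla P_j$ vanish outside $B_R$. We use
the time $t=s/2\pi-R$ and denote $\p_t$ by a dot. The Hamiltonian becomes
$H_j=\log|\xi|+P_j(x+\xi^\perp)+P_j(x-\xi^\perp)$, and \eqref{ham} becomes
\begin{equation}\label{ode}
\begin{aligned}
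 \dot x&=\frac{\xi}{|\xi|^2}-\nabla^\perp P_j(x+\xi^\perp)+\nabla^\perp P_j(x-\xi^\perp),\\
 \dot\xi&=-\nabla P_j(x+\xi^\perp)-\nabla P_j(x-\xi^\perp).
\end{aligned}
\end{equation}
We parametrize \eqref{init} by $\xi_0=e$ and $z=\alpha n$, where
\[
 e=(-\sin\theta,\cos\theta),\qquad n=e^\perp=(\cos\theta,\sin\theta).
\]
Thus $X_j=(x_j,\xi_j)$ is now a function of $(t,\alpha,\theta)$, namely the
solution of \eqref{ode} that equals $(\alpha n-Re,e)$ at $t=-R$. For the zero
potential, the solution and its two vortices are
\[
 X^0=(te+\alpha n,\ e),\qquad y^0_\pm=te+(\alpha\pm1)n.
\]
We work on the compact set
\[
 D=\big\{(t,\alpha,\theta)\in[-L,L]^2\times(\R/2\pi\mathbb Z)\big\},\qquad L=R+2.
\]
The symbols $O_k(\e)$ and $O_k(1)$ denote functions whose $C^k(D)$ norms are at
most $C\e$ and $C$, respectively.

\begin{lemma}\label{lem:flow}
The trajectories have the following properties.
\begin{enumerate}
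\item[(a)] $X_j=X^0$ when $t\le-R$ or $|\alpha|\ge R+1$.
\item[(b)] $X_j-X^0=O_2(\e)$ and $\dot X_j-\dot X^0=O_2(\e)$.
\item[(c)] $X_1=X_2$ when $t=\pm L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the values in (a), the points $y_\pm^0$ lie outside $B_R$. Hence $X^0$ solves
\eqref{ode} there, and (a) follows from uniqueness.

Since $|\dot\xi_j|\le C\e$, we have $|\xi_j-e|\le\frac12$ on $D$. In this region
the right side of \eqref{ode} is bounded in $C^2$, so Gronwall's inequality for
the first and second variational equations gives $X_j=O_2(1)$. The second line
of \eqref{ode} now gives $\dot\xi_j=O_2(\e)$, and hence $\xi_j-e=O_2(\e)$. The
first line then gives $\dot x_j-e=O_2(\e)$. One more integration proves (b).

The case $t=-L$ of (c) follows from (a). At $t=L$, by (b), both vortices lie in
the half-plane $\{y:y\cdot e>R\}$, and $\xi_j\cdot e>0$. Free motion keeps them
in this half-plane, so they never return to $\overline{B_R}$. The exit therefore
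occurs no later than $t=L$. By hypothesis $X_1$ and $X_2$ exit at the same time
and in the same state. Afterwards both move freely, so they agree at $t=L$.
\end{proof}

\subsection{A weight that is nearly constant in time}
Set
\[
 f=P_1-P_2,\qquad y_\pm=x_1\pm\xi_1^\perp,\qquad G_\pm=\nabla f(y_\pm),\qquad
 G=\begin{pmatrix}G_+\\ G_-\end{pmatrix}\in\R^4 .
\]
Regarding $e$ and $n$ as row vectors, we define the $4\times4$ matrix
\[
 W_0=W_0(\theta)=\begin{pmatrix}e&0\\ 0&e\\ n&n\\ n&-n\end{pmatrix}.
\]
Its rows are orthogonal and nonzero, so it is invertible.

\begin{proposition}\label{prop}
There is a matrix function $W=W_0+O_1(\e)$ on $D$, with $\dot W=O_1(\e)$, such that
\begin{equation}\label{key}
 \int_{-L}^{L}WG\,dt=0\qquad\text{for all }|\alpha|\le L\text{ and all }\theta.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the first two rows.} Both vortices are outside $B_R$ at the initial
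and final times, so
\[
 \int_{-L}^L\dot y_\pm\cdot G_\pm\,dt=\big[f(y_\pm)\big]_{t=-L}^{t=L}=0.
\]
Lemma~\ref{lem:flow}(b) gives $\dot y_\pm=e+O_2(\e)$. We may therefore take
$(\dot y_+,0)$ and $(0,\dot y_-)$ as the first two rows of $W$.

\smallskip
\emph{Step 2: momentum and action.} For each $\theta$, define
\[
 F_j(x,\xi)=\begin{pmatrix}
 n\cdot\big(\nabla P_j(x+\xi^\perp)+\nabla P_j(x-\xi^\perp)\big)\\[2pt]
 \xi^\perp\cdot\big(\nabla P_j(x+\xi^\perp)-\nabla P_j(x-\xi^\perp)\big)
 \end{pmatrix}.
\]
By \eqref{ode} and the rule $\xi\cdot v^\perp=-\xi^\perp\cdot v$, the components of
$F_j(X_j)$ are $-n\cdot\dot\xi_j$ and $\xi_j\cdot\dot x_j-1$. We claim that
\begin{equation}\label{F}
 \int_{-L}^L\big(F_1(X_1)-F_2(X_2)\big)\,dt=0.
\end{equation}
For the first component this follows from Lemma~\ref{lem:flow}(c). For the
second, consider the action $A_j=\int_{-L}^L\xi_j\cdot\dot x_j\,dt$. An
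integration by parts and Hamilton's equations give
\[
 \p_\alpha A_j-\big[\xi_j\cdot\p_\alpha x_j\big]_{t=-L}^{t=L}
 =\int_{-L}^L\big(\dot x_j\cdot\p_\alpha\xi_j-\dot\xi_j\cdot\p_\alpha x_j\big)\,dt
 =\int_{-L}^L\p_\alpha\big(H_j(X_j)\big)\,dt .
\]
The last integral is zero, since $H_j(X_j)$ is conserved and vanishes at $t=-L$.
Lemma~\ref{lem:flow}(c) holds for every $\alpha$, so the boundary term is the same
for $j=1,2$. Thus $A_1-A_2$ is independent of $\alpha$. It vanishes at
$\alpha=-L$ by Lemma~\ref{lem:flow}(a), and \eqref{F} follows.

\smallskip
\emph{Step 3: the last two rows.} Let $u=X_1-X_2$, and let $Y_j(x,\xi)$ denote the
right side of \eqref{ode}. Adding and subtracting $Y_2(X_1)$ and $F_2(X_1)$, we
obtain
\begin{equation}\label{diff}
 \dot u=SG+Mu,\qquad F_1(X_1)-F_2(X_2)=NG+mu.
\end{equation}
Here $S$ is the constant matrix defined by
$SG=(G_-^\perp-G_+^\perp,\,-G_+-G_-)$, the $2\times4$ matrix $N$ has rows $(n,n)$
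and $(\xi_1^\perp,-\xi_1^\perp)$, and
\[
 M=\int_0^1Y_2'(X_2+\sigma u)\,d\sigma=O_1(1),\qquad
 m=\int_0^1F_2'(X_2+\sigma u)\,d\sigma=O_1(\e).
\]
The primes denote Jacobian matrices in $(x,\xi)$. The bounds follow from
Lemma~\ref{lem:flow}(b) and $\|\nabla P_2\|_{C^2}\le\pi\e$.

To eliminate $u$, let the $2\times4$ matrix $\Lambda$ solve the adjoint equation
\[
 \dot\Lambda+\Lambda M=-m,\qquad \Lambda|_{t=L}=0.
\]
Gronwall's inequality gives $\Lambda=O_1(\e)$, and the equation then gives
$\dot\Lambda=O_1(\e)$. By \eqref{diff}, $\p_t(\Lambda u)=\Lambda SG-mu$. Since $u$
vanishes at $t=-L$ and $\Lambda$ vanishes at $t=L$, we get
$\int_{-L}^L mu\,dt=\int_{-L}^L\Lambda SG\,dt$. Hence \eqref{F} reads
\[
 \int_{-L}^L(N+\Lambda S)\,G\,dt=0.
\]
As $\xi_1^\perp=n+O_2(\e)$, we may take $N+\Lambda S$ as the last two rows of $W$.
\end{proof}

\section{The linearized case and the energy estimate}\label{sec:lin}

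To motivate the next lemma, replace $W$ by $W_0$ and $y_\pm$ by $y^0_\pm$ in
\eqref{key}. The identity then says that $\nabla f$ integrates to zero over
straight lines. Consequently, for $k=1,2$, the function
$\phi=\int_{-L}^t\p_kf(y^0_+)\,dt'$ vanishes near $\p D$. Since $\p_\theta e=-n$
and $\p_\theta n=e$, the vector fields
\begin{equation}\label{V0}
 V^0_\pm=\p_\theta-(\alpha\pm1)\,\p_t+t\,\p_\alpha
 \qquad\text{satisfy}\qquad V^0_\pm y^0_\pm=0.
\end{equation}
Thus $V^0_+\phi_t=0$, and the following estimate gives $\phi=0$. We state it for
perturbations of $V_\pm^0$, as required in the nonlinear problem. Subscripts
$t,\alpha,\theta$ denote derivatives, and $\|\cdot\|$ is the norm of $L^2(D)$.

\begin{lemma}\label{lem:energy}
Let $V=\p_\theta+b\,\p_t+c\,\p_\alpha$, where $b,c\in C^1(D)$ satisfy
\[
 |b|,\ |c|\le 2L,\qquad |b_t|,\ |b_\alpha+1|,\ |c_t-1|\le\tfrac14 .
\]
If $\phi$ is real valued, $\phi$ and $\phi_t$ belong to $C^1(D)$, and $\phi$
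vanishes near $\p D$, then
\[
 \|\phi\|_{H^1(D)}\le C\,\|V\phi_t\|.
\]
\end{lemma}

\begin{proof}
Mollification approximates both $\phi$ and $\phi_t$ in $C^1(D)$, so we may assume
that $\phi$ is smooth. Integration by parts over $D$ gives
\begin{align*}
 \int\phi_\alpha\phi_{t\theta}&=\int\phi_{\alpha t\theta}\,\phi
   =-\int\phi_{t\theta}\phi_\alpha,\qquad\text{so this integral is }0,\\
 2\int b\,\phi_\alpha\phi_{tt}&=-2\int b_t\,\phi_\alpha\phi_t-\int b\,\p_\alpha(\phi_t^2)
   =-2\int b_t\,\phi_\alpha\phi_t+\int b_\alpha\phi_t^2,\\
 2\int c\,\phi_\alpha\phi_{t\alpha}&=-\int c_t\,\phi_\alpha^2 .
\end{align*}
Therefore
\[
 -2\int\phi_\alpha\,V\phi_t
 =\int\big(c_t\phi_\alpha^2+2b_t\phi_\alpha\phi_t-b_\alpha\phi_t^2\big)
 \ge\frac12\int\big(\phi_\alpha^2+\phi_t^2\big).
\]
By the Cauchy--Schwarz inequality, $\|\phi_\alpha\|$ and $\|\phi_t\|$ are at most
$4\|V\phi_t\|$.

It remains to bound $\phi$ and $\phi_\theta$. A function $g$ that vanishes at
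$t=-L$ satisfies $\|g\|\le2L\|g_t\|$. We apply this to $g=\phi$ and to $g=V\phi$,
noting that
\[
 (V\phi)_t=V\phi_t+b_t\phi_t+c_t\phi_\alpha .
\]
This gives $\|\phi\|+\|V\phi\|\le C\|V\phi_t\|$. Since
$\phi_\theta=V\phi-b\phi_t-c\phi_\alpha$, the proof is complete.
\end{proof}

\section{The weakly nonlinear problem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
We first construct a vector field for each vortex. By Lemma~\ref{lem:flow}(b),
$y_\pm=y_\pm^0+O_2(\e)$. In particular $\p_ty_\pm=e+O_1(\e)$ and
$\p_\alpha y_\pm=n+O_1(\e)$ form a basis of $\R^2$. Hence there are unique
functions $b_\pm,c_\pm$ such that
\[
 V_\pm=\p_\theta+b_\pm\p_t+c_\pm\p_\alpha
 \qquad\text{satisfies}\qquad V_\pm y_\pm=0.
\]
Comparison with \eqref{V0} gives $b_\pm=-(\alpha\pm1)+O_1(\e)$ and
$c_\pm=t+O_1(\e)$, so Lemma~\ref{lem:energy} applies to $V_+$ and to $V_-$. By the
chain rule,
\begin{equation}\label{VG}
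 V_+G_+=0,\qquad V_-G_-=0.
\end{equation}

Next, let $W$ be as in Proposition~\ref{prop}. It is invertible, with
$W^{-1}=O_1(1)$. Define
\[
 U=\begin{pmatrix}U_+\\ U_-\end{pmatrix}=W^{-1}\int_{-L}^tWG\,dt',
 \qquad U_\pm\in\R^2 .
\]
Then
\begin{equation}\label{U}
 \dot U=G+KU,\qquad K=-W^{-1}\dot W=O_1(\e),
\end{equation}
and both $U$ and $\dot U$ belong to $C^1(D)$. If $|t|\ge R+1$ or
$|\alpha|\ge R+\frac32$, both vortices are outside $B_R$, and so $G=0$. By
\eqref{key}, $U$ also vanishes on this set, which is a neighborhood of $\p D$.

We apply Lemma~\ref{lem:energy} to the components of $U_+$ with $V=V_+$, and to
those of $U_-$ with $V=V_-$. By \eqref{VG} and \eqref{U},
\[
 \|U\|_{H^1(D)}\le C\sum_\pm\|V_\pm\dot U_\pm\|
 =C\sum_\pm\|V_\pm(KU)_\pm\|\le C\e\,\|U\|_{H^1(D)} .
\]
For small $\e$ this forces $U=0$. Then $G=0$ by \eqref{U}, so $\nabla f$ vanishes
at every point visited by $y_+$.

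Finally, $y_+$ visits every $w\in B_R$. Indeed, for fixed $\theta$ the map
\[
 (t,\alpha)\mapsto(t,\alpha)-\big((y_+-w)\cdot e,\ (y_+-w)\cdot n\big)
 =(w\cdot e,\ w\cdot n-1)+O_1(\e)
\]
is a contraction of $[-L,L]^2$ into itself, and $y_+=w$ at its fixed point. Thus
$\nabla f=0$ in $B_R$. Since $f=0$ outside $B_R$, we conclude that $f\equiv0$,
that is, $Q^1\equiv Q^2$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{A}
V.~I. Arnold, \emph{Mathematical Methods of Classical Mechanics}, 2nd ed.,
Springer, New York, 1989.

\bibitem{KMS}
M.~Kurzke, J.~L. Marzuola and D.~Spirn, Gross--Pitaevskii vortex motion with
critically scaled inhomogeneities, \emph{SIAM J. Math. Anal.} 49 (2017), 471--500.

\bibitem{LSSU}
R.-Y. Lai, R.~Shankar, D.~Spirn and G.~Uhlmann, An inverse problem from condensed
matter physics, arXiv:1606.07352.

\bibitem{LZ}
R.-Y. Lai and H.~Zhou, Global determination for an inverse problem from the vortex
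dynamics, arXiv:2008.04421.

\bibitem{M}
R.~G. Mukhometov, The problem of recovery of a two-dimensional Riemannian metric
and integral geometry, \emph{Dokl. Akad. Nauk SSSR} 232 (1977), 32--35.

\bibitem{PSU}
G.~P. Paternain, M.~Salo and G.~Uhlmann, Tensor tomography: progress and
challenges, arXiv:1303.6114.

\bibitem{SU}
P.~Stefanov and G.~Uhlmann, Rigidity for metrics with the same lengths of
geodesics, \emph{Math. Res. Lett.} 5 (1998), 83--96.

\bibitem{V}
L.~B. Vertgeim, Integral geometry with a matrix weight and a nonlinear problem of
the reconstruction of matrices, \emph{Dokl. Akad. Nauk SSSR} 319 (1991), 531--534.

\end{thebibliography}

\end{document}
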